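\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\dv{\mathop{\rm div}}

\title{\Large {\bf Sharp bounds on particle creation from geodesic deviation\\ in spacetimes without symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The de Sitter tunneling exponential is extended to an exact two-sided bound for inhomogeneous, anisotropic universes whose volume grows at a uniform rate. Suppose that the rates of separation of neighboring geodesics lie between $H_-$ and $H_+<2H_-$ in a strip of complex time. Then the number of massive scalar particles created in every mode of zero spatial mean lies between the Planck values at the temperatures $H_-/2\pi$ and $H_+/2\pi$. No symmetry, large mass or small gradients are assumed. For purely exponential deviation, each principal rate at each point of space is realized by a wave packet, so both bounds are optimal. The factor 2 in the condition $H_+<2H_-$ cannot be increased.
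\end{abstract}

\bigskip

{\bf 1.} A gravitational field, like an electric one \cite{Schwinger}, can separate a virtual pair and make it real \cite{Parker}. The reference case is de Sitter space, where the distance between neighboring geodesics obeys $\ddot z=H^2z$. Mironov, Morozov and Tomaras \cite{MMT} read this equation as an inverted oscillator and obtained the probability $\exp(-2\pi m/H)$ of tunneling through its barrier, for $m\gg H$. This is the leading term of the known occupation number in the expanding flat slicing (see, e.g., \cite{AMS}),
\be\label{nu}
\nu(H)=\frac{1}{e^{2\pi\mu/H}-1}\,,\qquad \mu^2=m^2-\frac{\theta^2}{4}\,.
\ee
Here $\theta$ is the expansion rate of the volume, equal to $3H$ in four dimensions. It was proposed in \cite{MMT} that geodesic deviation governs particle creation in general backgrounds, but the probability was computed only with maximal symmetry.

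Related proposals have since been made for tidal forces \cite{WSF} and Lyapunov exponents \cite{Morita}. Quantitative methods include complex turning points for FRW metrics \cite{Li} and resummed heat kernels for conformally flat ones \cite{FMP}. For inhomogeneous backgrounds, the closest work is that of Semr\'en and Torgrimsson \cite{ST}. They find the saddle-point exponent for metrics depending on time and one spatial coordinate, numerically and by expanding around a locally de Sitter limit. Rigorous bounds exist for a single oscillator \cite{BV} and for momentum integrals of the FRW graviton spectrum \cite{AS}. There is also a scattering theory without symmetry for spaces which tend to de Sitter \cite{Vasy}.

Below, the rate of geodesic deviation may depend on position, direction and time, and it need not approach a limit. Infinitely many modes are then coupled. We show that (\ref{nu}), evaluated at the slowest and the fastest rate, nevertheless bounds the occupation numbers exactly.

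\vspace{0.5cm}

{\bf 2.} Let space be a compact connected manifold $\Sigma$ without boundary, of any dimension $D$, and let
\be
ds^2=dt^2-h_t\,,\qquad -\infty<t<\infty\,.
\ee
Integrals, gradients and norms on $\Sigma$ always refer to $h_0$, and $\gamma_t$ is the inverse of $h_t$. The lines $x={\rm const}$ are geodesics. For a real covector $p\neq0$ at $x$, the quantity $z(t)=\gamma_t(p,p)^{-1/2}$ is the distance between the neighboring sheets $p\cdot dx={\rm const}$ of these geodesics. In de Sitter space $z(s+iy)=e^{iHy}z(s)$. We relax this relation as follows.

\begin{itemize}
\item[(i)] The volume element of $h_t$ is $e^{\theta t}$ times that of $h_0$, with constant $\theta$.
\item[(ii)] There are constants $0<H_-\le H_+<2H_-$ such that $\gamma_t$ extends smoothly, and holomorphically in $t=s+iy$, to a strip $|y|<Y$ with $Y>\pi/(2H_-)$. In this strip
\be\label{hyp}
\gamma_{s+iy}(p,p)=r\,e^{-2iHy}\,\gamma_s(p,p)\,,\qquad H_-\le H\le H_+\,,\qquad C^{-1}\le r\le C\,,
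\ee
where $H$ and $r$ may depend on $t$, $x$ and $p$.
\item[(iii)] The spatial gradient obeys $|\nabla\gamma_t|\le Ce^{-H_-t}$ for real $t\ge0$.
\end{itemize}
The limit $y\to0$ of (\ref{hyp}) says that $H_-\le \dot z/z\le H_+$.

The basic example is
\be\label{K}
h_t=h_0\big(e^{K(x)t}\,\cdot\,,\,e^{K(x)t}\,\cdot\,\big)\,,
\ee
with an arbitrary metric $h_0$ and an arbitrary smooth field $K$ of positive symmetric endomorphisms of constant trace $\theta$. A time-independent coordinate vector $\eta$ satisfies $D_t\eta=K\eta$, so the equation of geodesic deviation is
\be\label{gde}
D_t^2\eta=K(x)^2\eta\,.
\ee
This is the oscillator of \cite{MMT}, with frequencies and principal axes that change from one geodesic to the next. Let $H_-$ and $H_+$ be the smallest and largest eigenvalues of $K$ on $\Sigma$. If $H_+<2H_-$, all three assumptions hold.\footnote{In an eigenbasis, $\gamma_t(p,p)=\sum_a p_a^2e^{-2H_at}$. The terms lie in a sector of opening $2(H_+-H_-)|y|$, which is less than $\pi$ if $Y$ is slightly larger than $\pi/(2H_-)$. This gives (\ref{hyp}) with $\cos[(H_+-H_-)Y]\le r\le1$. Duhamel's formula gives $|\nabla e^{-2Kt}|\le Cte^{-2H_-t}$.} Time-dependent barriers are also allowed. For instance, take $\gamma_t=e^{-2Ht}\exp(\epsilon B(t,x))$ relative to any fixed metric. Let $B$ be symmetric, traceless and real for real $t$, and let it be holomorphic and bounded, together with $\nabla B$, in a strip of half-width greater than $\pi/(2H)$. For small $\epsilon$ the assumptions hold with $H_\pm=H\pm O(\epsilon)$.

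Consider a minimally coupled real scalar field $e^{-\theta t/2}\psi$ of mass $m>\theta/2$. By (i), it obeys
\be\label{eq}
\ddot\psi+\Omega(t)^2\psi=0\,,\qquad \Omega^2=\mu^2+A(t)\,,\qquad A(t)\psi=-\dv(\gamma_t\,d\psi)\,.
\ee
The constant mode decouples and is never excited, so we work with functions of zero mean. Let $|t_0\rangle$ be the ground state of the Hamiltonian $\frac12\int(\dot\psi^2+\psi\,\Omega^2\psi)$ at time $t_0$. At late times the momenta are redshifted away and the frequency tends to $\mu$. The number of particles created in a smooth normalized mode $f$ is therefore
\be\label{n}
n(f)=\lim_{t_0\to-\infty}\ \lim_{t\to\infty}\ \langle t_0|\,b_f^\dagger(t)\, b_f(t)\,|t_0\rangle\,,\qquad
b_f=\frac{1}{\sqrt{2\mu}}\int\bar f\,(\mu\psi+i\dot\psi)\,.
\ee

In Sections 3--6 we prove that {\it under (i)--(iii) these limits exist and, for every such $f$,}
\be\label{main}
\frac{1}{e^{2\pi\mu/H_-}-1}\ \le\ n(f)\ \le\ \frac{1}{e^{2\pi\mu/H_+}-1}\,.
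\ee
Sections 7 and 8 show that this result is optimal.

\vspace{0.5cm}

{\bf 3.} The idea is to follow the Klein--Gordon flux along horizontal lines in the complex $t$ plane. The flux increases on low lines and decreases on a higher one, and these two signs give the two bounds. Such dissipative paths are used in adiabatic theory \cite{JKP}, and the flux identity goes back to the Weyl theory of complex potentials \cite{Sims}.

We first project (\ref{eq}) onto the lowest $N$ non-constant real eigenfunctions of the Laplacian of $h_0$, and call the projector $P_N$. Then $A(t)$ is a complex symmetric $N\times N$ matrix. We write $\langle u,v\rangle=\bar u^Tv$, $|u|^2=\langle u,u\rangle$, and
\be
q_s(u)=\langle u,A(s)u\rangle\,,\qquad y_+=\frac{\pi}{2H_+}\,,\qquad y_-=\frac{\pi}{2H_-}\,.
\ee
The positive constants $c$ and $C$ never depend on $N$. The inequality $\dot z/z\ge H_-$ and the Poincar\'e inequality give
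\be\label{poin}
q_s(u)\ge c\,e^{-2H_-s}|u|^2\,,\qquad s\le0\,.
\ee
The matrix $A$ decays exponentially as $s\to+\infty$, uniformly in the strip. The usual Volterra iteration then shows that the solutions of $\ddot u+\Omega^2u=0$ are labelled by their asymptotics
\be\label{as}
u\simeq e^{i\mu t}f+e^{-i\mu t}g\,,
\ee
with the same vectors $f$, $g$ on all horizontal lines.

On the line $t=s+iy$, define $F_\alpha(s)=\Im\big(e^{i\alpha}\langle u,\dot u\rangle\big)$. The equation of motion and (\ref{as}) give
\be\label{flux}
F_\alpha'=\sin\alpha\,\big(|\dot u|^2-\mu^2|u|^2\big)-\Im\big(e^{i\alpha}\langle u,Au\rangle\big)\,,
\ee
\be\label{inf}
F_0(+\infty)=\mu\big(e^{-2\mu y}|f|^2-e^{2\mu y}|g|^2\big)\,.
\ee
Apply (\ref{hyp}) to the real and imaginary parts of $du$. The last term of (\ref{flux}), including its sign, becomes the integral which defines $q_s(u)$, with the extra weight $r\sin(2Hy-\alpha)$. Consequently $F_0$ is constant for $y=0$, while
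\be\label{signs}
F_0'\ge c\,q_s(u)\quad{\rm for}\ \ 0<y<y_+\,,\qquad\qquad F_0'\le0\quad{\rm for}\ \ y=y_-\,.
\ee
The second inequality holds because $\pi\le 2Hy_-<2\pi$.

Call $\alpha$ {\it admissible} for $y$ if $\alpha$, $2H_-y-\alpha$ and $2H_+y-\alpha$ all lie in $(0,\pi)$. For such $\alpha$, (\ref{poin}) absorbs the mass term in (\ref{flux}) at early times. Thus there is $s_1<0$, independent of $N$, such that
\be\label{coer}
F_\alpha'\ \ge\ c\big(|\dot u|^2+q_s(u)\big)\ \ge\ |F_\alpha|\,,\qquad s\le s_1\,.
\ee
The constants in (\ref{signs}) and (\ref{coer}) are locally uniform in $y$. We say that $u$ {\it decays} on a line if $\int_{-\infty}^0(|\dot u|^2+q_s(u))\,ds<\infty$. In that case $F_0$ is integrable near $-\infty$, so it tends to zero along a sequence $s\to-\infty$.

\vspace{0.5cm}

{\bf 4.} For the upper bound we continue the initial time $t_0$ into the complex plane, which requires some control of the square root $\Omega$. Let $|y|<y_+$ and $\beta=H_+y$. For $v\ne0$, the number $\langle v,\Omega^2v\rangle$ is non-zero and has argument between $0$ and $-2\beta$. Hence the principal root $\Omega(t)$ exists and is symmetric and holomorphic. The vector $v(\tau)=\exp(-\tau e^{i\beta}\Omega)v$ falls off exponentially as $\tau\to\infty$, and integration by parts gives
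\be\label{sector}
\langle v,\Omega v\rangle=\int_0^\infty\!\Big(e^{-i\beta}|v'(\tau)|^2+e^{i\beta}\langle v(\tau),\Omega^2v(\tau)\rangle\Big)d\tau\,,
\qquad{\rm so}\qquad \big|\arg\langle v,\Omega v\rangle\big|\le|\beta|<\frac\pi2\,.
\ee
For real $v$, the function $v^T\Omega v$ of the variable $e^{H_+t}$ thus maps the right half-plane into itself. The Schwarz--Pick lemma yields
\be\label{SP}
|v^T\dot\Omega\,v|\le\frac{H_+}{\cos\beta}\ v^T(\Re\Omega)\,v\,.
\ee

Now take $t_0=s_0+iy$ with $0\le y<y_+$, and consider the $N$-dimensional space of solutions with
\be\label{bc}
\dot u(t_0)=i\Omega(t_0)u(t_0)\,.
\ee
A non-zero solution has $F_0(s_0)=\Re\langle u,\Omega u\rangle>0$, and therefore $F_0(+\infty)>0$. By (\ref{inf}), $f$ determines the solution, and
\be\label{Zt0}
g=Z(t_0)f\,,\qquad \|Z(t_0)\|<e^{-2\mu y}\,.
\ee
The matrix $Z(t_0)$ is holomorphic, up to and including the real axis. It is symmetric, because the Wronskian $u_1^T\dot u_2-\dot u_1^Tu_2$ of two solutions of (\ref{bc}) vanishes.

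For real $t_0$, this matrix is the pair creation amplitude. Indeed, $|t_0\rangle$ is annihilated by the conserved operators $Q(u)=u^T\dot\psi-\dot u^T\psi$ with $u$ obeying (\ref{bc}). Inserting $\psi\simeq(ae^{-i\mu t}+a^\dagger e^{i\mu t})/\sqrt{2\mu}$ gives $(a-Za^\dagger)|t_0\rangle=0$. The occupation matrix $\rho_{ij}=\langle a_j^\dagger a_i\rangle$ then satisfies $\rho=Z(1+\rho^T)Z^\dagger$, whose unique solution is
\be\label{rho}
\rho=ZZ^\dagger(1-ZZ^\dagger)^{-1}\,.
\ee

To transfer (\ref{Zt0}) to real $t_0$, we show that the dependence on $t_0$ disappears in the far past. Write $u=U(t)f$ and $V=\partial U/\partial t_0$. Differentiation of (\ref{bc}) gives $\dot V-i\Omega V=i\dot\Omega U$ at $t_0$, while $V\simeq e^{-i\mu t}Z'(t_0)$ at late times. Equating the values of $U^T\dot V-\dot U^TV$ at $t_0$ and at infinity, one finds
\be\label{dZ}
Z'(t_0)=-\frac1{2\mu}\,U(t_0)^T\dot\Omega(t_0)\,U(t_0)\,,\qquad{\rm so}\qquad
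\|Z'(t_0)\|\le C\max_{|f|=1}F_0(s_0)\,.
\ee
The inequality follows from (\ref{SP}), applied to the real symmetric matrices $\Re\dot\Omega$ and $\Im\dot\Omega$. For $|f|=1$ we have $0<F_0(s)\le\mu$ when $s\geq s_0$. In particular, $\|Z'\|\le C$ on the real axis.

For $y>0$ more is true. Choose $0<\alpha<\min(2H_-y,\pi/2-\beta)$, which is admissible, and let $s_0\le s_1-1$. By (\ref{signs}), $\int_{s_0}^\infty q_s(u)\,ds\le C$. Average the identity
$$
F_\alpha=\cos\alpha\;F_0+\tfrac12\sin\alpha\;\frac{d|u|^2}{ds}
$$
against a non-negative bump function supported in $(s_1-1,s_1)$. After an integration by parts, (\ref{poin}) bounds the average by a constant. Since $F_\alpha$ increases, $F_\alpha(s_1-1)\le C$. Also, (\ref{sector}) gives $F_\alpha(s_0)\ge\cos(\alpha+\beta)F_0(s_0)>0$. Integration of (\ref{coer}) now yields
\be\label{dec}
F_0(s_0)\le Ce^{s_0}\,,\qquad \int_{s_0}^{s_1-1}\big(|\dot u|^2+q_s(u)\big)\,ds\le C\,.
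\ee
By (\ref{dZ}), $\|Z'(s_0+iy)\|\le Ce^{s_0}$, locally uniformly in $0<y<y_+$. There is therefore a single matrix $Z$, independent of $y$, with $\|Z(s_0+iy)-Z\|\le Ce^{s_0}$. From now on $U$ denotes the limiting solution, $U\simeq e^{i\mu t}+e^{-i\mu t}Z$. By (\ref{dec}) and Fatou's lemma, $Uf$ decays on every line $0<y<y_+$.

The same limit is reached along the real axis. Let $G(s)=e^{-s^2/\delta^2}/(\sqrt\pi\,\delta)$. For real $t_0$, the bound on $Z'$ and a shift of the contour to $\Im s=y_+/2$ give
\be\label{real}
\|Z(t_0)-Z\|\le C\delta+\Big\|\int G(s)\big(Z(t_0+s)-Z\big)\,ds\Big\|\le C\delta+C_\delta\,e^{t_0}\,.
\ee
Since $\delta$ is arbitrary, $Z(t_0)\to Z$ as $t_0\to-\infty$, uniformly in $N$. Thus $Z$ is the physical amplitude. It obeys $\|Z\|\le e^{-2\mu y}$ for every $y<y_+$, and so
\be\label{up}
\|Z\|\le e^{-\pi\mu/H_+}\,.
\ee
This section used (\ref{hyp}) only for $|y|<y_+$, and did not use $H_+<2H_-$.

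\vspace{0.5cm}

{\bf 5.} For the lower bound we must show that $Uf$ still decays on the line $y=y_-$. Every $0<y\le y_-$ has an admissible angle: since $2(H_+-H_-)y<\pi$, one can take $\alpha$ slightly below $2H_-y$. Choose $s_1$ so that (\ref{coer}) holds for all $y$ near the interval $[y_+/2,y_-]$. Let $t$ range over a small connected open neighborhood of the vertical segment $\Re t=s_1-1$, $y_+/2\le\Im t\le y_-$.

Let ${\cal H}$ be the Hilbert space of vector functions on $(-\infty,0]$ with squared norm $\int(|\dot v|^2+q_s(v))\,ds$. The form
\be
{\cal B}_t(w,v)=\int_{-\infty}^0\Big(\langle\dot w,\dot v\rangle-\langle w,\Omega(s+t)^2v\rangle\Big)\,ds
\ee
is bounded on ${\cal H}$ and holomorphic in $t$, by (\ref{hyp}) and (\ref{poin}). The integrand of $\Im\big(e^{i\alpha}{\cal B}_t(v,v)\big)$ is the right hand side of (\ref{flux}). The estimate in (\ref{coer}) therefore makes the form coercive.

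By the Lax--Milgram theorem, for each vector $j$ there is a unique $v\in{\cal H}$ such that ${\cal B}_t(w,v)=\langle w(0),j\rangle$ for all $w$. Compactly supported $w$ are dense in ${\cal H}$. Hence $v$ is the unique decaying solution on the half-line ending at $t$ whose derivative at the endpoint is $j$. Its value there is $\Lambda(t)j$, where the matrix $\Lambda(t)$ is holomorphic.

For $\Im t<y_+$ the solutions $Uf$ decay, and so
\be
U(t)=\Lambda(t)\,\dot U(t)\,.
\ee
Both sides are holomorphic, so this identity also holds at $\Im t=y_-$. There $Uf$ has the Cauchy data of a decaying solution, and hence decays. By (\ref{signs}), its flux starts from zero and does not increase. Thus $F_0(+\infty)\le0$, and (\ref{inf}) becomes
\be\label{low}
|Zf|\ge e^{-\pi\mu/H_-}|f|\qquad\mbox{for all }f\,.
\ee
Combining (\ref{rho}), (\ref{up}) and (\ref{low}), we obtain for every $N$ the matrix inequalities
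\be\label{mat}
e^{-2\pi\mu/H_-}\le ZZ^\dagger\le e^{-2\pi\mu/H_+}\,,\qquad\qquad \nu(H_-)\le\rho\le\nu(H_+)\,.
\ee

\vspace{0.5cm}

{\bf 6.} It remains to remove the cutoff. In this section time is real. For any classical solution $u$,
\be\label{Q}
\big\|Q(u)|t_0\rangle\big\|^2=\tfrac12\,\big|\Omega^{1/2}u+i\Omega^{-1/2}\dot u\big|^2_{\,t=t_0}\le I(t_0)\,,\qquad
I=\langle u,\Omega u\rangle+\langle\dot u,\Omega^{-1}\dot u\rangle\,.
\ee
Only the terms containing $\dot\Omega$ survive in $\dot I$, so (\ref{SP}) gives $|\dot I|\le H_+I$. Choosing $u(t)=0$ and $\dot u(t)=-\bar g$, we find
\be
\big\|\,\langle g,\psi(t)\rangle\,|t_0\rangle\big\|\le\mu^{-1/2}e^{H_+(t-t_0)/2}\,|g|\,,\qquad t\ge t_0\,.
\ee
For $f_N=P_Nf$ and $t\ge0$, the field equation and assumptions (ii), (iii) give
\be
\frac{d}{dt}\big(e^{i\mu t}b_{f_N}\big)=-\frac{i\,e^{i\mu t}}{\sqrt{2\mu}}\,\langle Af_N,\psi\rangle\,,\qquad
|Af_N|\le Ce^{-H_-t}\|f\|_{W^{2,2}}\,.
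\ee
Since $H_->H_+/2$, the vector $e^{i\mu t}b_{f_N}(t)|t_0\rangle$ converges as $t\to\infty$, uniformly in $N$. The subsequent limit $t_0\to-\infty$ is also uniform in $N$, by (\ref{rho}), (\ref{real}) and (\ref{up}).

At fixed $t$ and $t_0$, the truncated expectation value converges to that of the full field.\footnote{One has $b_f(t)=Q(u)$ for a smooth solution $u$ of the full equation. Let $u_N$ be the truncated solution with the projected data at time $t$. The difference $u_N-P_Nu$ has zero data and source $P_NA(1-P_N)u$, which tends to zero in $L^2$ uniformly on $[t_0,t]$. The energy estimate gives $(u_N,\dot u_N)\to(u,\dot u)$ in $W^{1,2}\times L^2$ at $t_0$. Denote the truncated frequency by $\Omega_N$. By C\'ea's lemma, $\Omega_N^{-2}P_N\to\Omega^{-2}$ strongly, and the square roots of these uniformly bounded positive operators converge strongly too. Hence $\langle\dot u_N,\Omega_N^{-1}\dot u_N\rangle\to\langle\dot u,\Omega^{-1}\dot u\rangle$. The sequence $\Omega_Nu_N$ is bounded and $\Omega_N^{-1}(\Omega_Nu_N)\to u$, so it converges weakly to $\Omega u$. Hence $\langle u_N,\Omega_Nu_N\rangle\to\langle u,\Omega u\rangle$. The cross term in (\ref{Q}) is $-\Im\langle u_N,\dot u_N\rangle$, which converges as well.} The uniformity just established lets us interchange $N\to\infty$ with both limits in (\ref{n}). These limits therefore exist, and
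\be\label{lim}
n(f)=\lim_{N\to\infty}\langle f_N,\rho f_N\rangle\,.
\ee
Together with (\ref{mat}), this proves (\ref{main}).

\vspace{0.5cm}

{\bf 7.} For the metrics (\ref{K}) with $H_+<2H_-$, the relation to geodesic deviation can be made local. Fix a point $x_0$ and an eigenvalue $\lambda$ of $K(x_0)$, with unit eigenvector $v_0$. We construct wave packets which concentrate at $x_0$, oscillate along $v_0$ with a large wave number $k$, and feel only the rate $\lambda$.

Near $x_0$, the eigenvalues of $K(x)$ which tend to $\lambda$ define a smooth spectral subbundle, and they differ from $\lambda$ by $O(|x-x_0|)$. Extend $v_0$ to a smooth section $v$ of this subbundle. Solve $v\cdot\nabla S=1$, with $S=0$ on a hypersurface through $x_0$ orthogonal to $v_0$. Then $\nabla S(x_0)=v_0$. With a real bump function $\sigma$, set in local coordinates
\be
\sigma_k=k^{D/4}\sigma\big(k^{1/2}(x-x_0)\big)\,,\qquad X=-k\sin(kS)\,\sigma_k\,v\,,\qquad w=-k^{-2}\dv X\,.
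\ee
The function $w=\cos(kS)\,\sigma_k+k^{-1}\sin(kS)\dv(\sigma_kv)$ is real and has zero mean. Its norm tends to a positive constant, and we rescale $w$ and $X$ together so that $|w|=1$. On the support, $\nabla S-v=O(k^{-1/2})$. Hence, in $L^2$,
\be
|X|\le Ck\,,\qquad |\nabla w_N-X|\le Ck^{1/2}\,,
\ee
where $w_N=P_Nw$ and $N$ is sufficiently large, depending on $k$.

Fix a line $0<y<y_+$, and numbers $H'$, $H''$ with $H_+/2<H'<H_-$ and $H''>H_+$. For any $\xi$ in the truncated space,
$$
\big\langle\xi,(A-k^2e^{-2\lambda t})w_N\big\rangle=
\big\langle\nabla\xi,\ e^{-2Kt}(\nabla w_N-X)+(e^{-2Kt}-e^{-2\lambda t})X\big\rangle\,.
$$
We have $q_s(\xi)=|e^{-Ks}\nabla\xi|^2$, and $X$ lies in a subbundle on which $K-\lambda=O(k^{-1/2})$. For large $k$ the Cauchy--Schwarz inequality therefore gives
\be\label{err}
\big|\big\langle\xi,(A-k^2e^{-2\lambda t})w_N\big\rangle\big|\le E(s)\,q_s(\xi)^{1/2}\,,\qquad
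E(s)=Ck^{1/2}\big(e^{-H's}+e^{-H''s}\big)\,.
\ee

The comparison equation $\ddot\chi+(\mu^2+k^2e^{-2\lambda t})\chi=0$ has the Hankel solution
\be\label{chi}
\chi\propto H^{(2)}_{i\mu/\lambda}\big(ke^{-\lambda t}/\lambda\big)\,,\qquad
\chi\simeq e^{i\mu t}+\zeta e^{-i\mu t}\,,\qquad |\zeta|=e^{-\pi\mu/\lambda}\,.
\ee
On the lines $0<y<\pi/\lambda$ it is bounded and falls off faster than any exponential as $s\to-\infty$. Its modulus depends on $k$ only through $s-\lambda^{-1}\ln k$.

The difference $\xi=Uw_N-\chi w_N$ decays and has the asymptotics $e^{-i\mu t}(Z-\zeta)w_N$. It solves the equation of motion with the source $-\chi\,(A-k^2e^{-2\lambda t})w_N$. By (\ref{signs}) and (\ref{err}), its flux satisfies
$$
F_0'\ \ge\ c\,q_s(\xi)-|\chi|\,E\,q_s(\xi)^{1/2}\ \ge\ -\frac{|\chi|^2E^2}{4c}\,.
$$
Integrating along the line and using (\ref{inf}), we get
\be
|(Z-\zeta)w_N|^2\le C\int|\chi|^2E^2\,ds\le C\,k^{1-2H'/\lambda}\,,
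\ee
which tends to zero because $2H'>H_+\ge\lambda$. Since $Z$ is symmetric and $w_N$ is real, $(Z^\dagger-\bar\zeta)w_N$ obeys the same bound. Thus $w_N$ is an approximate eigenvector of $ZZ^\dagger$ with eigenvalue $|\zeta|^2$. Equations (\ref{rho}), (\ref{up}) and (\ref{lim}) now give
\be\label{local}
n(w)=\frac1{e^{2\pi\mu/\lambda}-1}+O\big(k^{1/2-H'/\lambda}\big)\,.
\ee

So {\it each principal rate of (\ref{gde}), at each point of space, creates particles at its own temperature $\lambda/2\pi$}. For heavy particles, the limit of (\ref{local}) is the exponential $\exp(-2\pi m/\lambda)$ which the prescription of \cite{MMT} assigns to that direction. Taking $\lambda=H_\pm$, we see that the two bounds in (\ref{main}) are exactly the infimum and the supremum of $n(f)$, for every metric (\ref{K}) with $H_+<2H_-$.

\vspace{0.5cm}

{\bf 8.} The barrier picture suggests that faster deviation in a second direction can only help, so that the lower bound should hold for any ratio $\kappa=H_+/H_-$. This is false. Take (\ref{K}) on a flat rectangular torus, with constant $K={\rm diag}(H_-,H_+,\dots)$. Plane waves decouple, so no cutoff is needed, and Section 4 applies to each of them for any $\kappa$. For the wave vector $(k_1,k_2,0,\dots)$ with $k_1,k_2>0$, a real shift of time gives
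\be
\ddot u+\big(\mu^2+e^{-2H_-t}+\epsilon\,e^{-2H_+t}\big)u=0\,,\qquad \epsilon=k_2^2/k_1^{2\kappa}\,.
\ee
The parameter $\epsilon$ is arbitrarily small for large $k_1$.

Let $u\simeq e^{i\mu t}+Ze^{-i\mu t}$ be the decaying solution, and let $\chi$ be (\ref{chi}) with $\lambda=H_-$ and $k=1$. On a line $0<y<y_+$, the flux of $\xi=u-\chi$ obeys
$$
F_0'\ge c\,e^{-2H_-s}|\xi|^2-\epsilon\,e^{-2H_+s}|\chi||\xi|\,,\qquad F_0(+\infty)\le0\,.
$$
Integration and the Cauchy--Schwarz inequality give $\int e^{-2H_-s}|\xi|^2ds=O(\epsilon^2)$. The Wronskian of $\chi$ and $u$ then yields
\be
Z-\zeta=\frac{\epsilon}{2i\mu}\int e^{-2H_+t}\chi\,u\;dt=\frac{\epsilon}{2i\mu}\int e^{-2H_+t}\chi^2\,dt+O(\epsilon^2)\,.
\ee
Move the last contour to $y=y_-$. There $\chi$ is a constant multiple of a real Macdonald function. The product of its two asymptotic coefficients is $\zeta$, so $\chi^2/\zeta\ge0$ on this line. Moreover, $e^{-2H_+t}=e^{-i\pi\kappa}e^{-2H_+s}$. Consequently
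\be
|Z|=e^{-\pi\mu/H_-}\Big(1-\frac{\epsilon J}{2\mu}\,\sin\pi\kappa+O(\epsilon^2)\Big)\,,\qquad
J=\int e^{-2H_+s}\,\frac{\chi(s+iy_-)^2}{\zeta}\,ds>0\,.
\ee
For $1<\kappa<2$ the faster direction enhances the production, in agreement with (\ref{main}). For $2<\kappa<3$ it pushes the production {\it below} the Planck value of the slowest direction. The factor 2 therefore cannot be replaced by a larger number. In terms of the tidal tensor $K^2$, the condition $H_+<2H_-$ is a quarter-pinching condition, as in the sphere theorem of Riemannian geometry.

\vspace{0.5cm}

{\bf 9.} The semiclassical relation between geodesic deviation and pair production has been turned into the exact inequality (\ref{main}). It holds in any dimension, for every $m>\theta/2$, and without any Killing vector. For the metrics (\ref{K}) it is complemented by the local formula (\ref{local}), and both bounds and the allowed range of anisotropy are optimal. We know of no earlier bounds of this kind for inhomogeneous backgrounds.

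The results concern the number of particles per mode. Converting this to a rate per unit volume and time requires a phase-space factor, as it does in de Sitter space \cite{AMS}. The background is prescribed, and back reaction is ignored. The proof needs the uniform volume expansion (i), so power-law FRW metrics are not covered. The borderline case $H_+=2H_-$ is also left open.

\end{document}
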